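# A short proof of quantum–classical correspondence beyond the Ehrenfest time for general Lindbladians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández, Ranard and Riedel showed that a Lindblad evolution and its Fokker–Planck counterpart stay close to a common mixture of Gaussian states far beyond the Ehrenfest time. We give a short proof that covers friction, nonlinear Lindblad operators and weak diffusion, with slightly better constants. It rests on a comparison of two matrix ODEs and one coherent-state estimate. We also show that the printed statement needs a correction: its diffusion parameter omits a term that arises only when nonlinear Lindblad operators produce friction.

## 1. The theorem

### Setting

Let $H$ be a real smooth function on $\mathbb R^{2d}$, and let $L_k$ be finitely many complex smooth functions. Assume that all derivatives of $H$ of order $\ge2$ and of $L_k$ of order $\ge1$ are bounded. Write $\hat F=\mathrm{Op}(F)$ for Weyl quantization and $W[\rho]$ for the Wigner function. Put

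$$J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad v_k=J\nabla L_k,\qquad \Omega+i\Theta=\sum_k\bar v_kv_k^T,$$

$$G=\operatorname{Im}\sum_kL_k\bar v_k,\qquad U=J\nabla H+G,$$

where $\Omega$ is real symmetric and $\Theta$ is real antisymmetric. Assume that $\lambda=\lambda_{\min}(\Omega)$ is bounded below by a positive constant. The two evolutions are

$$\dot\rho=\hat{\mathcal L}\rho=-\frac i\hbar[\hat H,\rho]+\frac1\hbar\sum_k\mathcal D[L_k]\rho,\qquad \dot f=\mathcal Lf=-\nabla\cdot(Uf)+\frac\hbar2\nabla\cdot(\Omega\nabla f),\tag{1}$$

with $\mathcal D[L]\rho=\hat L\rho\hat L^*-\frac12(\hat L^*\hat L\rho+\rho\hat L^*\hat L)$.

Since $(\nabla L_k)^T=v_k^TJ$, the Jacobian of the drift is

$$A:=DU=JK+\Theta J,\qquad K=\nabla^2H+Z,\qquad Z=\operatorname{Im}\sum_kL_k\nabla^2\bar L_k.\tag{2}$$

The symmetric and antisymmetric parts of $J^TDG$ are $Z$ and $J^T\Theta J$. Thus $Z=\Theta=0$ in the frictionless case $G\equiv0$.

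Let $g\in(0,1]$ be a number for which one of the following holds on all of phase space:

- **(G1)** $g\|K\|+\frac14g^2\|\Omega\|\le\lambda$.
- **(G2)** $G\equiv0$ and $g\|K\|\le\lambda$.

In either case $A$ and $\Omega$ are bounded.

Let $\tau_{\alpha,\Sigma}$ be the normal density with mean $\alpha$ and covariance $\Sigma$, and let $\rho_{\alpha,\Sigma}$ be the operator with this Wigner function. The *not-too-squeezed* pure Gaussian states are the $\rho_{\alpha,\hbar S/2}$ with $S$ in

$$\mathcal N=\{S=S^T:\ S\ge\tfrac g2I,\ \ S=J^TS^{-1}J\}.$$

The last equation says that $S$ is symplectic.

As in [1], tensors carry their norm as multilinear forms, and $|F|_j=\sup\|\nabla^jF\|$. With $\nu=\sqrt{\hbar/g}$, set

$$Q^{m,n}[F]=\sum_{j=m}^n\hbar^{\frac{j-m}2}|F|_j,\qquad N^{m,n}[F](\alpha)=\sum_{j=m}^n\hbar^{\frac{j-m}2}\sup_\beta\frac{\|\nabla^jF(\alpha+\beta)\|}{1+|\beta|/\nu},$$

$$B_c=|H|_3+|G|_2+|\Omega|_1,$$

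$$B_q=Q^{3,2d+4}[H]+\sum_k\Big(|L_k|_1\,Q^{2,2d+3}[L_k]+\sup_\alpha|L_k(\alpha)|\,N^{3,2d+5}[L_k](\alpha)+\nu\,Q^{2,2d+5}[L_k]^2\Big).$$

**Theorem.** *Let $\rho(0)=\int\rho_{\alpha,\hbar S/2}\,d\mu_0$ for a probability measure $\mu_0$ on $\mathbb R^{2d}\times\mathcal N$, and let $f(0)=W[\rho(0)]$. There are probability measures $\mu_t$ on $\mathbb R^{2d}\times\mathcal N$ such that $\tilde\rho(t)=\int\rho_{\alpha,\hbar S/2}\,d\mu_t$ satisfies, for all $t\ge0$,*

$$\|W[\tilde\rho(t)]-f(t)\|_{L^1}\le12\,d^{3/2}\,t\,g^{-3/2}\hbar^{1/2}B_c,\tag{a}$$

$$\|\tilde\rho(t)-\rho(t)\|_{\rm tr}\le C_d\,t\,g^{-3/2}\hbar^{1/2}B_q.\tag{b}$$

*The constant $C_d$ depends only on $d$.*

### Relation to the original statement

This is the main result of Hernández, Ranard and Riedel [1, Theorem 3.1]. They have $14$ in place of $12$, and the derivative orders $2d+6$ and $4d+6$ where we have $2d+5$. Their additional growth hypothesis on $|L_k|\,\|\nabla^jL_k\|$ matters here only for the finiteness of the right-hand sides. Their diffusion parameter is

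$$g_0=\min\Big\{\inf\frac{\lambda}{2\|\nabla^2H\|},\ \inf\sqrt{\frac{\lambda}{\|\Omega\|}}\Big\},\qquad\text{or}\qquad g_0=\min\Big\{\inf\frac\lambda{\|\nabla^2H\|},\,1\Big\}\quad\text{if }G\equiv0.$$

We read their $\lambda_{\max}[\nabla^2H]$ as the operator norm, as their proof does.

If $G\equiv0$, then $g=g_0$ satisfies (G2). Otherwise (G1) holds with

$$g=\min\Big\{g_0,\ \inf\frac{\lambda}{4\|Z\|}\Big\},\tag{3}$$

which is positive whenever $Z$ is bounded. So we recover the printed statement whenever $g_0\|Z\|\le\lambda/4$. This includes all frictionless systems and all systems with linear $L_k$. Lowering $g$ only enlarges the class of initial states.

For general $Z$, **the printed statement with $g_0$ is false**, as we prove in Section 7. Lemma 6.1 of [1] requires $DG$ to be skew-Hamiltonian, which by (2) means $Z=0$. We therefore obtain the printed theorem wherever the original proof applies, and the corrected version (3) beyond that.

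### Previous work and what is new

To my knowledge, [1] contains the only proof in this generality. The related results have different scope:

- The companion paper [2] treats $H=p^2/2m+V(x)$ with linear self-adjoint $\hat L_k$.
- Galkowski and Zworski [3] compare the evolutions in Hilbert–Schmidt norm, with an exponential prefactor when there is friction.
- Li [4] compares them directly in trace norm, for real $L_k$ and coupling strength at least of order one.
- Smith [5] treats degenerate diffusion, with $L_k$ linear in position.

We keep the strategy of [1]: Gaussian mixtures, a local harmonic approximation (see also [9, 10]), and Duhamel's formula. Its two technical parts are replaced.

1. **No PDE for the mixing measure.** In [1, §§6–7], $\mu_t$ solves a degenerate parabolic equation in $(\alpha,S)$, and its support must be shown to stay in $\mathbb R^{2d}\times\mathcal N$. We instead make the informal "evolve and decompose" picture of [1, §2] exact over a finite time step. One ODE comparison does this with or without friction, and no limit is taken.
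2. **No Moyal remainder estimates.** In [1, §§8–9], the quantum error is bounded through weighted pointwise estimates on twofold and fourfold Moyal products, proved by dyadic decomposition. We let the Taylor remainders act on a vector, one at a time. Then a single Gaussian integral and Young's inequality suffice.

The vector field in (8) below, with $P=\Omega$, is the ansatz of [1, §7]. Such Riccati equations are familiar from continuous measurement [11]. Lemma 3 is the standard almost-diagonalization argument of time-frequency analysis [12], and we prove it in full. No lemma of [1] is used.

## 2. Standard facts

**Scaling.** Replace $H$ by $\hbar^{-1}H(\sqrt\hbar\,\cdot)$ and $L_k$ by $\hbar^{-1/2}L_k(\sqrt\hbar\,\cdot)$. A dilation then turns (1) into the same equations with $\hbar=1$. It preserves both norms and the conditions on $g$. The new values of $B_c,B_q$ are the old ones times $\hbar^{1/2}$.

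So from now on $\hbar=1$ and $\nu=g^{-1/2}\ge1$. The symbol $\lesssim$ hides constants depending only on $d$.

**Weyl quantization** [8, Chapters 1–2]. If $q$ is a polynomial of degree at most two and $\ell$ is linear, then

$$[\hat q,\hat F]=\mathrm{Op}(-iJ\nabla q\cdot\nabla F),\qquad \hat\ell\hat F=\mathrm{Op}\big(\ell F-\tfrac i2J\nabla\ell\cdot\nabla F\big).\tag{4}$$

Let $\phi_\zeta$ be the coherent state with Wigner function $\tau_{\zeta,I/2}$. The map $V\psi(\zeta)=(2\pi)^{-d/2}\langle\phi_\zeta,\psi\rangle$ is an isometry into $L^2(\mathbb R^{2d})$, and $\psi=(2\pi)^{-d/2}\int V\psi(\zeta)\phi_\zeta\,d\zeta$. Moreover,

$$|\langle\phi_\zeta,\hat F\phi_{\zeta'}\rangle|=\pi^{-d}\Big|\int F\big(\tfrac{\zeta+\zeta'}2+\beta\big)\,e^{-|\beta|^2}e^{i\beta\cdot J(\zeta'-\zeta)}\,d\beta\Big|.\tag{5}$$

**Duhamel's inequality.** As in [1], equations (1) are solved by strongly continuous contraction semigroups. The quantum one is Davies' semigroup on self-adjoint trace-class operators ([7]; see [3, §1.1] for these symbols). The classical one acts on $L^1$ and propagates the law of a diffusion with Lipschitz coefficients.

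The generators are closed. They are given by (1) on $|\psi\rangle\langle\psi|$ with $\psi$ Schwartz, and on $C_c^\infty$, respectively. By density they are given by (1) on all Schwartz data. For a path $X_s$ that is $C^1$ in the Schwartz topology, differentiating $e^{(t-s)\mathcal L}X_s$ therefore gives

$$\|e^{t\mathcal L}X_0-X_t\|_{L^1}\le\int_0^t\|\mathcal LX_s-\dot X_s\|_{L^1}\,ds.\tag{6}$$

The same holds for $\hat{\mathcal L}$ in trace norm.

## 3. Evolving one Gaussian

Given $(\alpha_0,S_0)\in\mathbb R^{2d}\times\mathcal N$, solve

$$\dot\alpha=U(\alpha),\qquad\dot\Sigma=A\Sigma+\Sigma A^T+\Omega,\qquad\alpha(0)=\alpha_0,\quad\Sigma(0)=S_0/2.\tag{7}$$

Throughout this section, coefficients are evaluated at $\alpha(s)$.

**Lemma 1.** *There is $S(s)\in\mathcal N$, continuous in $(s,\alpha_0,S_0)$, with $S(0)=S_0$ and $\Sigma(s)\ge S(s)/2$ for all $s\ge0$. There is also $\delta>0$, independent of $(\alpha_0,S_0)$, such that*

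$$\operatorname{tr}\Sigma(s)\le 2d/g,\qquad\operatorname{tr}\Sigma(s)^{-1}\le5d/g\qquad(0\le s\le\delta).$$

*Proof.* Put $P=\Omega$ in case (G1) and $P=2\lambda I$ in case (G2). In both cases

$$g\|K\|+\tfrac14g^2\|P\|\le\lambda_{\min}(P).$$

Let $S$ be the symmetric solution, on its maximal interval, of

$$\dot S=JKS-SKJ+P-SJ^TPJS,\qquad S(0)=S_0.\tag{8}$$

*Lower bound.* Suppose $\lambda_{\min}(S)$ reaches a value $\kappa\in(0,g/2)$. At the first such time, a corresponding unit eigenvector $e$ has $e^T\dot Se\le0$. But (8) gives

$$e^T\dot Se\ge\lambda_{\min}(P)-2\kappa\|K\|-\kappa^2\|P\|>0.$$

Hence $S\ge\frac g2I$.

*Purity.* The matrix $S^\vee=J^TS^{-1}J$ satisfies

$$\dot S^\vee=-J^TS^{-1}\dot SS^{-1}J=-S^\vee KJ+JKS^\vee-S^\vee J^TPJS^\vee+P.$$

This is (8) with the same initial value, so $S^\vee=S$. Thus $S\in\mathcal N$. In particular $S\le\frac2gI$, and the solution is global.

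*Comparison.* The difference $\Delta=2\Sigma-S$ solves $\dot\Delta=A\Delta+\Delta A^T+R$ with $\Delta(0)=0$, where $R=AS+SA^T+2\Omega-\dot S$. For a real vector $e$, put $e'=JSe$. By (2) and (8),

$$e^TRe=e^T(2\Omega-P)e+2e^T\Theta e'+e'^TPe'.$$

In case (G1) this equals $\sum_k|v_k^T(e-ie')|^2$. In case (G2) it is nonnegative because $\Theta=0$ and $0\le P\le2\Omega$. So $R\ge0$. If $\Phi$ is the propagator of $A$, then

$$\Delta(s)=\int_0^s\Phi(s,s')R(s')\Phi(s,s')^T\,ds'\ge0.$$

*Traces.* Since $S=S^\vee$ has spectrum in $[g/2,2/g]$,

$$\operatorname{tr}S=\operatorname{tr}S^{-1}=\tfrac12\operatorname{tr}(S+S^{-1})\le d\big(\tfrac g2+\tfrac2g\big)\le\tfrac{5d}{2g}.$$

Hence $\operatorname{tr}\Sigma^{-1}\le2\operatorname{tr}S^{-1}\le5d/g$, and $\operatorname{tr}\Sigma(0)\le5d/(4g)$. Finally, $\frac d{ds}\operatorname{tr}\Sigma\le2\|A\|\operatorname{tr}\Sigma+\operatorname{tr}\Omega$ with $A,\Omega$ bounded. Gronwall's inequality gives a uniform $\delta$. ∎

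Adding independent normal vectors adds their covariances. Lemma 1 therefore gives the exact decomposition

$$\rho_{\alpha(s),\Sigma(s)}=\mathbb E\,\rho_{\alpha(s)+\xi,\,S(s)/2},\tag{9}$$

where $\xi$ is centered normal with covariance $\Sigma(s)-S(s)/2$.

We next measure how far $\tau=\tau_{\alpha(s),\Sigma(s)}$ and $\varrho=\rho_{\alpha(s),\Sigma(s)}$ are from solving (1). Fix $s\in[0,\delta]$ and translate phase space so that $\alpha(s)=0$. This does not change $B_c$ or $B_q$. Write $\beta$ for the phase-space variable. The Gaussian identities $\partial_\alpha\tau=-\nabla\tau$, $\partial_\Sigma\tau=\frac12\nabla^2\tau$ and $\Sigma\nabla\tau=-\beta\tau$ turn (7) into

$$\dot\tau=-\nabla\cdot\big((U(0)+A(0)\beta)\tau\big)+\tfrac12\nabla\cdot(\Omega(0)\nabla\tau).\tag{10}$$

## 4. The classical residual

**Lemma 2.** $\|\mathcal L\tau-\dot\tau\|_{L^1}\le12\,(d/g)^{3/2}B_c$.

*Proof.* Put $u=U(\beta)-U(0)-A(0)\beta$, $\omega=\Omega(\beta)-\Omega(0)$ and $y=\Sigma^{-1}\beta$. Subtracting (10) from (1) gives

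$$\mathcal L\tau-\dot\tau=\Big[u\cdot y-\nabla\cdot u+\tfrac12\big(y^T\omega y-\operatorname{tr}(\omega\Sigma^{-1})-(\nabla\cdot\Omega)\cdot y\big)\Big]\tau.$$

Under the density $\tau$, let $a=\mathbb E|\beta|^2=\operatorname{tr}\Sigma$ and $b=\mathbb E|y|^2=\operatorname{tr}\Sigma^{-1}$. By Taylor's theorem and $\nabla\cdot U=\nabla\cdot G$, the bracket has modulus at most

$$\tfrac12(|H|_3+|G|_2)|\beta|^2|y|+2d|G|_2|\beta|+\tfrac12|\Omega|_1\big(|\beta||y|^2+b|\beta|+2d|y|\big).$$

A centered normal vector satisfies $\mathbb E|X|^4\le3(\mathbb E|X|^2)^2$. By Cauchy–Schwarz, the expectation of the last expression is at most

$$\tfrac{\sqrt3}2a\sqrt b\,(|H|_3+|G|_2)+2d\sqrt a\,|G|_2+\Big(\tfrac{\sqrt3+1}2b\sqrt a+d\sqrt b\Big)|\Omega|_1.$$

Insert $a\le2d/g$, $b\le5d/g$ and $d\le d/g$. In units of $(d/g)^{3/2}$, the coefficients of $|H|_3$, $|G|_2$ and $|\Omega|_1$ are at most

$$\sqrt{15},\qquad\sqrt{15}+2\sqrt2,\qquad5(\sqrt3+1)/\sqrt2+\sqrt5.$$

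All three are below $12$. ∎

## 5. The quantum residual

Write $\langle\zeta\rangle=1+|\zeta|$ and $\|\psi\|_{(n)}=\|\langle\cdot\rangle^nV\psi\|_{L^2}$, so that $\|\psi\|_{(0)}=\|\psi\|$. In this section $\psi$ is a Schwartz function.

**Lemma 3.** *Let $m,n\ge0$ be integers, and let $w\ge0$ satisfy $w(\zeta+\beta)\le w(\zeta)\langle\beta\rangle^m$. If $\|\nabla^jF\|\le w$ for $0\le j\le2d+1+m+n$, then*

$$\|\hat F\psi\|_{(n)}\le C_{d,m,n}\,\|\langle\cdot\rangle^nw\,V\psi\|_{L^2}.$$

*Proof.* In (5), the listed derivatives of $F$ are bounded by $w(\zeta')\langle\zeta-\zeta'\rangle^m\langle\beta\rangle^m$. If $|\zeta-\zeta'|\ge1$, integrate by parts $2d+1+m+n$ times in the direction $J(\zeta'-\zeta)$. Otherwise estimate directly. In both cases

$$|\langle\phi_\zeta,\hat F\phi_{\zeta'}\rangle|\le C\,w(\zeta')\langle\zeta-\zeta'\rangle^{-2d-1-n}.$$

Expand $\psi$ in coherent states and use $\langle\zeta\rangle\le\langle\zeta'\rangle\langle\zeta-\zeta'\rangle$. This gives

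$$\langle\zeta\rangle^n|V\hat F\psi(\zeta)|\le C\int\langle\zeta-\zeta'\rangle^{-2d-1}\,\langle\zeta'\rangle^nw(\zeta')|V\psi(\zeta')|\,d\zeta'.$$

The convolution kernel is integrable on $\mathbb R^{2d}$, so Young's inequality finishes the proof. ∎

Let $r$ be $F$ minus its Taylor polynomial of degree $m-1$ at $0$. For $M\ge m$, Taylor's theorem gives $\|\nabla^jr(\beta)\|\le Q^{m,M}[F]\langle\beta\rangle^m$ for all $j\le M$. Hence, for $m+n\le4$,

$$\|\hat r\psi\|_{(n)}+\|\hat r^*\psi\|_{(n)}\lesssim Q^{m,\,2d+1+m+n}[F]\;\|\psi\|_{(m+n)}.\tag{11}$$

**Lemma 4.** $\|\hat{\mathcal L}\varrho-\dot\varrho\|_{\rm tr}\lesssim g^{-3/2}B_q$.

*Proof.* **Step 1: the quadratic part gives $\dot\varrho$.** For a constant $c$, expanding the definition gives

$$\mathcal D[c+F]=\mathcal D[F]-i\big[\mathrm{Op}(\operatorname{Im}(c\bar F)),\,\cdot\,\big].\tag{12}$$

Write $L_k=L_k(0)+\ell_k+r_k$, where $\ell_k=v_k(0)^TJ\beta$ is the linear Taylor term. Put $h=H+\operatorname{Im}\sum_kL_k(0)\bar L_k$, and let $q$ be its Taylor polynomial of degree two at $0$. By (12),

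$$\hat{\mathcal L}=-i[\hat h,\cdot\,]+\sum_k\mathcal D[\ell_k+r_k].$$

Define $\hat{\mathcal L}_0=-i[\hat q,\cdot\,]+\sum_k\mathcal D[\ell_k]$.

By (4), the Wigner function of $-i[\hat q,\varrho]$ is $-\nabla\cdot(\tau J\nabla q)$, and $J\nabla q=U(0)+JK(0)\beta$. The operator $\mathcal D[\ell_k]\varrho$ is the self-adjoint part of $[\hat\ell_k\varrho,\hat\ell_k^*]$. With $v=v_k(0)$, its Wigner function is therefore

$$\operatorname{Re}\Big[i\bar v\cdot\nabla\big(\ell_k\tau-\tfrac i2v\cdot\nabla\tau\big)\Big]=-\nabla\cdot\big(\operatorname{Im}(\bar vv^T)J\beta\,\tau\big)+\tfrac12\nabla\cdot\big(\operatorname{Re}(\bar vv^T)\nabla\tau\big).$$

By (2), these terms sum to (10). Thus $\hat{\mathcal L}_0\varrho=\dot\varrho$.

**Step 2: the remainder on a pure state.** Let $\|\psi\|=1$ and $M_n=\|\psi\|_{(n)}$. We claim that

$$\big\|(\hat{\mathcal L}-\hat{\mathcal L}_0)|\psi\rangle\langle\psi|\big\|_{\rm tr}\lesssim B_q\,(M_3+M_4/\nu).\tag{13}$$

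The trace norm of $|\varphi\rangle\langle\chi|$ is $\|\varphi\|\|\chi\|$. Dropping the index $k$, the left side is therefore at most

$$2\|(\hat h-\hat q)\psi\|+\sum_k\Big(2\|\hat\ell\psi\|\|\hat r\psi\|+\|\hat r^*\hat\ell\psi\|+\|\hat\ell^*\hat r\psi\|+\|\hat r\psi\|^2+\|\hat r^*\hat r\psi\|\Big).$$

Since $|V\psi|^2$ is a probability density, Hölder's inequality gives $M_1M_2\le M_3$ and $M_2^2\le M_4$. Apply (11) to each factor in turn, with $(F,m)=(\ell,1)$ or $(L,2)$:

$$\|\hat\ell\psi\|\|\hat r\psi\|+\|\hat r^*\hat\ell\psi\|+\|\hat r\hat\ell^*\psi\|\lesssim|L|_1\,Q^{2,2d+3}[L]\,M_3,$$

$$\|\hat r\psi\|^2+\|\hat r^*\hat r\psi\|\lesssim Q^{2,2d+5}[L]^2\,M_4.$$

By (4), $\hat\ell^*\hat r=\hat r\hat\ell^*-i\,\mathrm{Op}(\bar v\cdot\nabla r)$. The last symbol is the remainder of $\bar v\cdot\nabla L$ with $m=1$. So (11) bounds its contribution by a constant times $|L|_1Q^{2,2d+3}[L]M_1$, and $M_1\le M_3$.

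It remains to treat $h-q$. By (11), the part coming from $H$ contributes $\lesssim Q^{3,2d+4}[H]M_3$. The remainder of $L_k$ with $m=3$ has all derivatives of order at most $2d+5$ bounded by

$$w(\beta)=N^{3,2d+5}[L_k](0)\,\langle\beta\rangle^3(1+|\beta|/\nu).$$

Since $\nu\ge1$, Lemma 3 applies to this weight with $m=4$ and $n=0$. This part thus contributes $\lesssim|L_k(0)|\,N^{3,2d+5}[L_k](0)\,(M_3+M_4/\nu)$. Adding the bounds proves (13).

**Step 3: average.** By (9), $\varrho=\mathbb E|\psi\rangle\langle\psi|$ for a random Gaussian unit vector $\psi$. We have

$$\mathbb E|V\psi(\zeta)|^2=(2\pi)^{-d}\langle\phi_\zeta,\varrho\,\phi_\zeta\rangle=\int\tau_{0,\Sigma}\,\tau_{\zeta,I/2}=\tau_{0,\Sigma+I/2}(\zeta).$$

This normal density has covariance of trace at most $3d\nu^2$, by Lemma 1. Hence $\mathbb EM_n\le(\mathbb EM_n^2)^{1/2}\lesssim\nu^n$ for $n\le4$. Averaging (13) gives the bound $\nu^3B_q=g^{-3/2}B_q$. ∎

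## 6. Proof of the theorem

By (6) and Lemmas 2 and 4, for every starting point and every $s\in[0,\delta]$,

$$\begin{aligned}\|e^{s\mathcal L}\tau_{\alpha_0,S_0/2}-\tau_{\alpha(s),\Sigma(s)}\|_{L^1}&\le12\,(d/g)^{3/2}B_c\,s,\\ \|e^{s\hat{\mathcal L}}\rho_{\alpha_0,S_0/2}-\rho_{\alpha(s),\Sigma(s)}\|_{\rm tr}&\le C_d\,g^{-3/2}B_q\,s.\end{aligned}\tag{14}$$

Define $\mu_t$ inductively. Draw $(\alpha_0,S_0)$ from $\mu_{n\delta}$, and let $\mu_{n\delta+s}$, for $0\le s\le\delta$, be the law of the pair $(\alpha(s)+\xi,S(s))$ in (9). By Lemma 1 this is a probability measure on $\mathbb R^{2d}\times\mathcal N$. By (9),

$$\tilde\rho(n\delta+s)=\int\rho_{\alpha(s),\Sigma(s)}\,d\mu_{n\delta}(\alpha_0,S_0).$$

Integrating (14) and using contractivity gives

$$\|\rho(n\delta+s)-\tilde\rho(n\delta+s)\|_{\rm tr}\le\|\rho(n\delta)-\tilde\rho(n\delta)\|_{\rm tr}+C_d\,g^{-3/2}B_q\,s.$$

The error vanishes at time zero, so induction on $n$ proves (b). The same argument in $L^1$ proves (a). The step size $\delta$ does not enter either bound. ∎

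**The simplified form** [1, Theorem 1.1]. Restore $\hbar\le1$. Suppose that $Z$ is bounded and, as in that theorem, that $\|\nabla^jL_k(\alpha)\|\le C_j\langle\alpha\rangle^{-1}$ for $j\ge3$. Then $|L_k(\alpha)|\,\|\nabla^jL_k(\alpha+\beta)\|\le C_j'\langle\beta\rangle$.

Replace $L_k$ by $\sqrt\gamma L_k$. Condition (G1) holds with $g=c\min\{1,\gamma\}$, and

$$B_c+B_q\le C(1+\gamma+\gamma\nu)\le C'\max\{1,\gamma\},$$

with constants independent of $\hbar$ and $\gamma$. Since $\operatorname{Tr}(\tilde\rho\hat F)=\int W[\tilde\rho]F$, the theorem gives

$$\Big|\operatorname{Tr}(\rho(t)\hat F)-\int f(t)F\Big|\le C\big(\|F\|_{L^\infty}+\|\hat F\|_{\rm op}\big)\,t\,\hbar^{1/2}\max\{\gamma^{-3/2},\gamma\}.$$

For $\gamma\le1$, the error rate is small when the diffusion strength $\gamma\hbar$ is much larger than $\hbar^{4/3}$.

## 7. Why $Z$ cannot be omitted

This section is not needed for the proof above. By (12), a Hamiltonian can be hidden in a Lindblad operator, where $g_0$ does not detect it. We hide one that combines squeezing with a cubic term. Compare [6], where the $\hbar^{4/3}$ threshold is shown to be sharp.

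**Proposition.** *For $d=1$, no constant $C_d$ makes (b) true with $g=g_0$ for all data admissible in [1]. This holds also with the larger derivative orders used there.*

*Proof.* By scaling we may take $\hbar=1$. For $0<\varepsilon<1$, let $h=xp+\varepsilon x^3$. Direct substitution shows that $i\dot\psi=\hat h\psi$ with $\psi_0=\phi_0$ is solved by

$$\psi_t(x)=e^{-t/2}u_t(e^{-t}x),\qquad u_t(y)=e^{-i\varepsilon(e^{3t}-1)y^3/3}\phi_0(y).$$

At $T=\frac13\log(1+3/\varepsilon)$, the state $\psi_T$ is a dilate of $e^{-iy^3}\phi_0$.

Hudson's theorem [13] says that a pure state with nonnegative Wigner function is Gaussian. Dilations preserve the range of the Wigner function. So the Wigner function of $\psi_T$ takes a value $-c<0$ independent of $\varepsilon$. Since $|W[X]|\le\|X\|_{\rm tr}/\pi$, the state $\psi_T$ is at trace-norm distance at least $\pi c$ from every mixture of Gaussians.

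Fix a real $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the unit ball. For $\Lambda\ge1/\varepsilon$, put $h_\Lambda=\chi(\cdot/\Lambda)h$. Then

$$|h_\Lambda|_j\le C_j\varepsilon\quad(j\ge3),\qquad\|\nabla^j(h-h_\Lambda)(\beta)\|\le C_j\Lambda^{-1}\langle\beta\rangle^4\quad(j\ge0).$$

Consider the initial state $\phi_0$ and the data

$$H=\tfrac14\eta^2(x^2+p^2),\qquad L_1=\eta x,\qquad L_2=\eta p,\qquad L_3=i\eta^{-2}+\eta^2h_\Lambda.$$

These are admissible in [1]: $L_1$ and $L_2$ are linear, $L_3$ is bounded with all its derivatives, and $\Omega\ge\eta^2I$.

Let $\eta\to0$ with $\varepsilon$ and $\Lambda$ fixed. Then $\Omega=\eta^2I+O(\eta^4)$, so $g_0\to1$. Every term of $B_q$ tends to zero except the one containing $|L_3|\,N[L_3]$. Thus $\limsup B_q\le C\varepsilon$ with $C$ absolute, for either choice of derivative orders.

By (12), $\hat{\mathcal L}=-i[\hat h_\Lambda,\cdot\,]+O(\eta^2)$ on Schwartz data. Hence (6) gives

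$$\big\|\rho(T)-|\psi_T\rangle\langle\psi_T|\big\|_{\rm tr}\le2\int_0^T\|(\hat h-\hat h_\Lambda)\psi_t\|\,dt+O(\eta^2).$$

By Lemma 3, the integral tends to zero as $\Lambda\to\infty$.

If (b) held with $g_0$, letting $\eta\to0$ and then $\Lambda\to\infty$ would give

$$\pi c\le C\varepsilon\log(1+3/\varepsilon).$$

This fails for small $\varepsilon$. ∎

## References

1. F. Hernández, D. Ranard, C. J. Riedel, *Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians*, Commun. Math. Phys. 406 (2025); arXiv:2307.05326.
2. F. Hernández, D. Ranard, C. J. Riedel, *Ehrenfest's theorem beyond the Ehrenfest time*, arXiv:2306.13717.
3. J. Galkowski, M. Zworski, *Classical–quantum correspondence in Lindblad evolution*, with an appendix by Z. Huang and M. Zworski, arXiv:2403.09345.
4. Z. Li, *Long time quantum–classical correspondence for open systems in trace norm*, arXiv:2408.16953.
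5. H. F. Smith, *Lindblad evolution with subelliptic diffusion*, arXiv:2601.04489.
6. F. Hernández, D. Ranard, C. J. Riedel, *The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$*, arXiv:2512.17623.
7. E. B. Davies, *Quantum dynamical semigroups and the neutron diffusion equation*, Rep. Math. Phys. 11 (1977), 169–188.
8. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
9. E. J. Heller, *Time-dependent approach to semiclassical dynamics*, J. Chem. Phys. 62 (1975), 1544–1555.
10. E.-M. Graefe, B. Longstaff, T. Plastow, R. Schubert, *Lindblad dynamics of Gaussian states and their superpositions in the semiclassical limit*, J. Phys. A 51 (2018), 365203.
11. M. G. Genoni, L. Lami, A. Serafini, *Conditional and unconditional Gaussian quantum dynamics*, arXiv:1607.02619.
12. K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. 22 (2006), 703–724.
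13. R. L. Hudson, *When is the Wigner quasi-probability density non-negative?*, Rep. Math. Phys. 6 (1974), 249–252.
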